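# Exact Laws for Multi-Scale Transfer of Information in Weak Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transfer entropy between wavenumber bands of the Majda–McLaughlin–Tabak (MMT) equation analytically. For Gaussian random data, a large box, weak nonlinearity and lags short compared with the kinetic time, we prove that it is given by an explicit integral over resonant quartets. On the spectrum $|k|^{-1}$, the ratio of forward to inverse transfer between narrow bands at $k<p$ is an algebraic function of $p/k$. It always exceeds $p/k$ and is asymptotic to $16p/k$. This gives an exact law for a forward bias of the kind found numerically by Curtis and Bollt. The bias does not, however, identify the cascade. Transfer entropy is asymmetric even in thermal equilibrium, and once that effect is removed, information moves forward in the inverse cascade too. We then prove an identity that recovers the energy and particle fluxes, in sign and size, from two signed information transfers each.

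## I. Introduction

Whether one signal helps to predict another is commonly measured by Schreiber's transfer entropy (TE) [1], or by the causation entropy [2], which also conditions on further variables. For Gaussian variables these reduce to Granger causality [3]. In turbulence, one hopes that the TE between scales reveals the direction and strength of a cascade.

Lozano-Durán and Arranz pursued this idea in simulations of fluid turbulence [4]. Tanogami and Araki bounded a different quantity, the thermodynamic information flow, in fluctuating hydrodynamics [5]. For weak wave turbulence, Shavit and Falkovich computed equal-time mutual information between modes [6]. A fluctuation theory of the spectrum was developed by Guioth, Bouchet and Eyink [7] and by Douet and Bouchet [8]. Rigorous kinetic results for the MMT model [9, 10], such as [11, 12], concern the mean spectrum.

The closest work is that of Curtis and Bollt [13]. They applied a greedy lag-selection algorithm, sIDTxl, to the intensities of four bands in MMT simulations with spectrum $|k|^{-1}$. They found transfer in both directions with a forward bias, and read the two directions as the forward and inverse cascades. Their result is empirical. To our knowledge, no formula for the TE between scales of a weakly turbulent wave equation is available, nor any identity linking it to a flux.

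We supply both. Theorem 1 derives the Shannon TE from the spectrally truncated MMT equation, with no closure assumption. Theorem 2 shows that TE, after a correction that makes it symmetric in equilibrium, is biased forward on both Kolmogorov–Zakharov (KZ) spectra. This holds for every pair of disjoint positive-wavenumber intervals, including the bands of [13]. Theorem 3 gives the bias in closed form for $|k|^{-1}$, and Theorem 4 recovers the fluxes. These theorems concern one lag and instantaneous intensities. They do not predict the windowed, multi-lag values reported in [13].

Section II derives the general formula and tests it on thermal equilibrium. Section III treats the cascades. Section IV discusses consequences and open problems.

## II. Computing Information Flow in Weakly Nonlinear Waves

### A. The Transfer Entropy Formula

Fix $\mathcal K=\{k_-\le|k|\le k_+\}$ with $k_->0$, and let $\omega(k)=|k|^{1/2}$. On a circle of length $2\pi L$, write $\psi=L^{-1/2}\sum_k a_ke^{ikx}$ with $k\in\mathcal K\cap L^{-1}\mathbb Z$. The truncated MMT equation is

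$$
i\dot a_k=\omega_ka_k-\frac{\lambda}{L}\sum_{k_1+k_2=k_3+k}a_1a_2\bar a_3+i\lambda^2\gamma_ka_k. \tag{1}
$$

Here $\gamma$ is a real linear forcing or damping, acting on the kinetic time scale $\lambda^{-2}$. The $a_k(0)$ are independent circular complex Gaussians with $\mathbb E|a_k|^2=n(k)$. The functions $n$ and $\gamma$ have bounded variation (BV), and $\inf n>0$.

Fix finitely many disjoint bands $A,B,\dots\subset\mathcal K$. Each carries a real BV weight $\varphi_A$, supported on it and not almost everywhere zero. The measured signals are

$$
F_A(t)=L^{-1/2}\sum_k\varphi_A(k)|a_k(t)|^2+L^{-m}\eta_{A,t}.
$$

The $\eta_{A,t}$ are independent standard normal variables representing finite precision. The exponent $m\ge1$ is fixed and may be arbitrarily large. For a lag $\tau$, define

$$
T_{A\to B}=I\big(F_B(\tau);F_A(0)\,\big|\,F_B(0),F_{\mathcal C}(0)\big),
$$

where $\mathcal C$ is any collection of the other bands, possibly empty. We also use the self-information and the *discounted transfer entropy*

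$$
S_B=I\big(F_B(\tau);F_B(0)\big),\qquad \Theta_{A\to B}=e^{-2S_B}\,T_{A\to B}.
$$

The limit is

$$
L\to\infty,\qquad\lambda=L^{-\kappa}\ \ (0<\kappa<\tfrac12),\qquad\tau\to\infty,\qquad\tau=L^{o(1)}. \tag{2}
$$

For a quartet $k_1+k_2=k_3+k_4$, write

$$
[f]=f_1+f_2-f_3-f_4,\qquad\{f\}=f_1+f_2+f_3+f_4,\qquad\Pi=n_1n_2n_3n_4.
$$

Let $d\mu=\pi\,\delta([\omega])\,dk_1dk_2dk_3$, restricted to quartets in $\mathcal K$ in which $(k_3,k_4)$ is not a permutation of $(k_1,k_2)$. Define

$$
C(\varphi)=\int[\varphi][1/n]\,\Pi\,d\mu,\qquad
G(\varphi,\varphi')=\int[\varphi]\big([1/n]\{n\varphi'\}-[\varphi']\big)\Pi\,d\mu. \tag{3}
$$

Thus $C$ is the usual collision integral tested against $\varphi$, and $G$ is its derivative in the direction $\delta n=n^2\varphi'$. Finally, put

$$
G_{BA}=G(\varphi_B,\varphi_A),\quad V_A=\int\varphi_A^2n^2dk,\quad D_B=\int[\varphi_B]^2\,\Pi\,d\mu,\quad\Gamma_B=D_B/V_B.
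$$

**Theorem 1.** *Let $A\ne B$ and $D_B>0$. In the limit (2), for every choice of $\mathcal C$ and $\gamma$,*

$$
\frac{T_{A\to B}}{\lambda^2\tau}\to\frac{G_{BA}^2}{4D_BV_A},\qquad
\frac{\Theta_{A\to B}}{(\lambda^2\tau)^2}\to\frac{G_{BA}^2}{2V_AV_B},\qquad
\frac{\operatorname{Cov}(F_B(\tau),F_A(0))}{\lambda^2\tau}\to G_{BA}. \tag{4}
$$

Since the TE itself tends to zero, an ordinary central limit theorem is not enough. The non-Gaussian part of the entropy must be shown to be $o(\lambda^2\tau)$.

### B. Two Entropy Estimates

Let $H$ denote differential entropy, and let $Z^G$ be the Gaussian vector with the mean and covariance of $Z$. The first estimate combines Chatterjee's second-order Poincaré argument [14] with an inequality of Ledoux, Nourdin and Peccati [15].

**Lemma 1.** *Let $Z\in\mathbb R^M$ be a polynomial in a standard Gaussian vector $\xi$, with covariance eigenvalues in $[c_0,1/c_0]$. Suppose that $Z$ is the sum of two independent vectors, one of them Gaussian with covariance at least $\sigma^2\mathrm{Id}$. Suppose also that $\|\nabla Z_i\|_{L^4}\|\nabla^2Z_j\|_{L^4}\le\varepsilon$ for all $i,j$, with Hessians in operator norm. Then*

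$$
0\le H(Z^G)-H(Z)\le C_{M,c_0}\,\varepsilon^2\log\big(2+(\varepsilon\sigma)^{-1}\big).
$$

*Proof.* At the cost of constants, assume $Z$ is centered with identity covariance. With $\xi'$ an independent copy of $\xi$, set

$$
t_{ij}=\int_0^1\mathbb E'\,\nabla Z_i\big(\theta\xi+\sqrt{1-\theta^2}\,\xi'\big)\cdot\nabla Z_j(\xi)\,d\theta.
$$

Gaussian integration by parts gives $\mathbb E\,Z_if(Z)=\sum_j\mathbb E\,t_{ij}\partial_jf(Z)$. So $\mathbb E[t\mid Z]$ is a Stein kernel for $Z$, and $\mathbb E\,t=\mathrm{Id}$. The Gaussian Poincaré inequality gives $\operatorname{Var}t_{ij}\le C\varepsilon^2$. Hence $\mathsf S^2:=\mathbb E\|\mathbb E[t\mid Z]-\mathrm{Id}\|_{HS}^2\le C\varepsilon^2$.

Convolution does not increase Fisher information, so the relative Fisher information of $Z$ satisfies $\mathsf I\le C\sigma^{-2}$. Theorem 2.2 of [15] bounds the relative entropy, which here is $H(Z^G)-H(Z)$, by $\frac12\mathsf S^2\log(1+\mathsf I/\mathsf S^2)$. This expression increases in both $\mathsf S^2$ and $\mathsf I$. ∎

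Relative entropy does not increase under linear maps. A conditional mutual information among linear images of $Z$ therefore differs from its Gaussian value by at most twice this bound.

The second estimate is due to Polyanskiy and Wu [16, Propositions 1 and 2].

**Lemma 2.** *If $X,X'\in\mathbb R^M$ have second moments at most $P$ and are independent of $N\sim\mathcal N(0,\sigma^2\mathrm{Id})$, then*

$$
|H(X+N)-H(X'+N)|\le C_M\,\sigma^{-2}(\sigma+\sqrt P)\,\|X-X'\|_{L^2}.
$$

### C. Proof of Theorem 1

Write $X\preceq Y$ for $X\le L^{o(1)}Y$.

**Step 1: polynomial approximation.** By summation by parts, a BV Fourier multiplier $b$ supported in $\mathcal K$ has a convolution kernel bounded by $C\|b\|_{BV}/(1+|x|)$ for $|x|\le\pi L$. For $|t|\le\tau$, the multipliers $\varphi_A$, $e^{-it\omega}1_{\mathcal K}$ and $\gamma e^{-it\omega}$ therefore have norm at most $\Lambda=C\tau\log L$ on every $L^p$, $1\le p\le\infty$.

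Let $R=\|\psi(0)\|_\infty$. By Bernstein's inequality, $R$ is controlled by the maximum of $O(L)$ Gaussians of bounded variance. Each moment of $R$ is thus $\preceq1$, and $\mathbb P(R>\log L)$ decays faster than any power of $L$.

Iterating Duhamel's formula expands $\psi$ in powers of $\lambda$. In supremum norm, the series is majorized by the power-series solution of

$$
f=\Lambda R+\tau\Lambda(\lambda f^3+\lambda^2f).
$$

When $R\le\log L$, this solution is bounded by $2\Lambda R$ on a disc in $\lambda$ of radius $L^{-o(1)}$. The noiseless part of $F_B(\tau)$ is then $\sum_j\lambda^jY_j^B$, and its tail beyond order $J$ is $\preceq L^{1/2}\lambda^{J+1}$.

The event $R>\log L$ is negligible. Indeed, the truncated sum and $F_B(\tau)$ both have fourth moments polynomial in $L$, the latter because $\sum|a_k|^2$ grows by at most $e^{C\lambda^2\tau}$. For a large fixed $J$, the mean-square truncation error is therefore below any prescribed inverse power of $L$. By Lemma 2, we may replace $F_B(\tau)$ by its truncation, changing all entropies and covariances by $O(L^{-1})$.

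Each $Y_j$ is a finite sum of time integrals of real-multilinear forms in $\psi(0)$. These are built from products, conjugations, the multipliers above and one final spatial integral. Hölder's inequality bounds each form by $L^{-1/2+o(1)}\prod_i\|f_i\|_{p_i}$ whenever $\sum_i1/p_i=1$.

A unit variation of the standard Gaussian coordinates changes $\psi(0)$ by $O(1)$ in $L^2$, while $\|\psi(0)\|_2\le C\sqrt L\,R$. Placing two arguments in $L^2$ and the rest in $L^\infty$ gives

$$
\|\nabla Y_j\|_{L^4}\preceq1,\qquad\|\nabla^2Y_j\|_{L^4}\preceq L^{-1/2}. \tag{5}
$$

In particular, $\operatorname{Var}Y_j\preceq1$ by the Poincaré inequality.

**Step 2: covariances.** Put $N_\varphi=\sum\varphi_k|a_k|^2$. In the interaction representation, the cubic term is a divergence-free vector field $\lambda X_t$, with

$$
X_tN_\varphi=\frac1{2iL}\sum[\varphi]\,e^{-i[\omega]t}a_1a_2\bar a_3\bar a_4.
$$

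The first two corrections are

$$
\sqrt L\,Y_1=\int_0^\tau X_tN_\varphi\,dt,\qquad
\sqrt L\,Y_2=\int_0^\tau\!\!\int_0^tX_{t'}X_tN_\varphi\,dt'dt+2\tau N_{\gamma\varphi}.
$$

A Wick contraction within a single quartet forces $[\varphi]=0$. Hence $\mathbb EY_1=0$, and the four remaining pairings give

$$
\mathbb E\,(X_tN_\varphi)(X_{t'}N_{\varphi'})=L^{-2}\sum[\varphi][\varphi']\,\Pi\cos\big([\omega](t-t')\big).
$$

The initial density is proportional to $e^{-N_{1/n}}$, so integration by parts gives $\mathbb E\,X_{t'}f=\mathbb E\,f\,X_{t'}N_{1/n}$. Define

$$
K_\tau(\Omega)=\frac{1-\cos\Omega\tau}{\tau\Omega^2},\qquad
\langle f\rangle=L^{-3}\sum K_\tau([\omega])\,\Pi f.
$$

We obtain

$$
\operatorname{Var}Y_1=2\tau\langle[\varphi]^2\rangle,\qquad
\mathbb EY_2=\tau\sqrt L\,\langle[\varphi][1/n]\rangle+2\tau L^{-1/2}\sum\varphi\gamma n.
$$

For any polynomial $f$ whose coefficients do not depend on $n$, differentiating the density gives $\operatorname{Cov}(f,|a_k|^2)=n_k^2\,\partial_{n_k}\mathbb Ef$. Thus $\operatorname{Cov}(Y_1^B,Y_0^A)=0$, and

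$$
\operatorname{Cov}(Y_2^B,Y_0^A)=\tau\big\langle[\varphi_B]([1/n]\{n\varphi_A\}-[\varphi_A])\big\rangle+\frac{2\tau}L\sum\varphi_A\varphi_B\gamma n^2.
$$

The last term vanishes when $A\ne B$.

**Step 3: the resonant limit.** We show that $\langle f\rangle\to\int f\,\Pi\,d\mu$ for the integrands above. Each satisfies $|f|\le C|[\varphi]|$. By the BV hypotheses, replacing the sum by an integral costs $O(\tau^2/L)$. We split the integral according to the signs of the wavenumbers.

Suppose first that, after relabeling, $k_1,k_3$ share a sign and $k_2,k_4$ share a sign. Put $u=k_1-k_3$ and $v=k_1-k_4$. Then $|[\omega]|\ge c|uv|$. If all signs agree, this holds because $\omega''$ is negative and bounded away from zero. Otherwise the two pairs have group velocities of opposite sign, and $|[\omega]|\ge c|u|$.

Moreover, $\int|[\varphi]|\,dk_2\le C\min(|u|,|v|)\le C|uv|^{1/2}$ at fixed $u,v$, and $K_\tau(\Omega)\le C\tau^{-1/4}|\Omega|^{-5/4}$. These sectors contribute at most

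$$
C\tau^{-1/4}\iint_{|u|,|v|\le2k_+}|uv|^{-3/4}du\,dv\to0.
$$

In the eight remaining sectors, exactly one sign differs from the others. Take $k_1=x^2$, $k_2=y^2$, $k_3=-h^2$, $k_4=w^2$ with $x,y,h,w>0$. At fixed $k_1,k_2$, the derivative $\partial_{k_3}[\omega]=1/(2h)+1/(2w)$ is bounded below. Since $K_\tau/\pi$ is an approximate identity, changing variables to $[\omega]$ and using dominated convergence gives the limit.

Solving the resonance conditions yields the classical parametrization [10, 17]:

$$
h=\frac{xy}{x+y},\qquad w=x+y-h,\qquad
\int f\,d\mu=64\pi\sum_\pm\iint_{x<y}f\,h^2w\,dx\,dy. \tag{6}
$$

The last formula holds for $f$ invariant under the eight relabelings of a quartet, and $\pm$ accounts for the reflection $k\to-k$.

**Step 4: entropies.** Let $U=(F_B(\tau)-F_B(0))/(\lambda\sqrt\tau)$, and let $Z$ consist of $U$ and all signals at time zero. The latter are independent. By Steps 1–3,

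$$
\operatorname{Var}U\to2D_B,\qquad\operatorname{Var}F_A(0)\to V_A,\qquad
\operatorname{Cov}(U,F_A(0))=\lambda\sqrt\tau\,(G_{BA}+o(1)),
$$

and the other covariances of $U$ are $O(\lambda\sqrt\tau)$. By (5), Lemma 1 applies with $\varepsilon\preceq L^{-1/2}$ and $\sigma=cL^{-m}$.

Consequently $T_{A\to B}=I(U;F_A(0)\mid F_B(0),F_{\mathcal C}(0))$ and $S_B$ are within $L^{-1+o(1)}$ of their Gaussian values. This error is $o(\lambda^2\tau)$ because $\kappa<1/2$. Each Gaussian value is $-\frac12\log(1-\varrho^2)$, with $\varrho$ the relevant partial or ordinary correlation. Hence

$$
T_{A\to B}=\lambda^2\tau\Big(\frac{G_{BA}^2}{4D_BV_A}+o(1)\Big),\qquad
e^{-2S_B}=\lambda^2\tau\,(2\Gamma_B+o(1)).
$$

This proves (4). ∎

### D. Power Laws and an Equilibrium Test Case

From here through Section III B, let $n=c\,\omega^{-\nu}$ with $1\le\nu\le2$. The bands are bounded intervals of positive wavenumbers, bounded away from zero, with $A$ below $B$. They may be adjacent, and their weights are indicators. Ratios of transfers mean their limits under (2), followed by $k_-\to0$ and $k_+\to\infty$. By Theorem 1,

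$$
\frac{\Theta_{A\to B}}{\Theta_{B\to A}}=\Big(\frac{G_{BA}}{G_{AB}}\Big)^2,\qquad
\frac{T_{A\to B}}{T_{B\to A}}=\frac{\Gamma_A}{\Gamma_B}\Big(\frac{G_{BA}}{G_{AB}}\Big)^2. \tag{7}
$$

To evaluate $G$, take $0<k<p$ and scale $k$ to $1$. Put

$$
z=\sqrt{p/k},\quad d=z-1,\quad s=z+1,\quad q=z^2+z+1,\quad r=\sqrt{s^2-4}=\sqrt{d(z+3)}.
$$

By (6), exactly two resonant quartets contain both $k$ and $p$. Label each so that $x=1$.

- **(a)** $w_a=z$. Then $y_a-h_a=y_ah_a=d$ and $y_a+h_a=r$. In particular $y_a<z$.
- **(b)** $y_b=z$. Then $h_b=z/s$ and $w_b=q/s$.

Each quartet has measure $8\pi\,dk\,dp/|v-v'|$, where $v,v'$ are the group velocities of its other two waves. Its weight under $\Pi\,d\mu$ is therefore $16\pi c^4z^{-\nu}$ times, respectively,

$$
\alpha=d^{1-\nu}/r,\qquad\beta=(h_bw_b)^{1-\nu}/s.
$$

Let $e=-[\omega^\nu]=w^\nu+h^\nu-1-y^\nu$, and set $E_a=\alpha e_a$ and $E_b=\beta e_b$. In (3), the coefficient of $\varphi(p)\varphi'(k)$ is $1+e_a$ for quartet (a) and $-1-e_b$ for quartet (b). The coefficients of $\varphi(k)\varphi'(p)$ are $1-z^{-\nu}e_a$ and $-1-z^{-\nu}e_b$. Restoring the scale gives

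$$
\begin{pmatrix}G_{BA}\\G_{AB}\end{pmatrix}
=16\pi c^4\int_A\!\int_Bk^{(1-3\nu)/2}p^{-\nu/2}\begin{pmatrix}g_+(z)\\g_-(z)\end{pmatrix}dp\,dk, \tag{8}
$$

$$
g_+=\alpha-\beta+E_a-E_b,\qquad g_-=\alpha-\beta-z^{-\nu}(E_a+E_b). \tag{9}
$$

Every term is $O((p-k)^{-3/2})$, which is integrable on $A\times B$ even for adjacent bands. Dominated convergence thus justifies removing the cutoffs.

Our test case is the Rayleigh–Jeans spectrum $n=c/\omega$. Here $[1/n]=0$ on every resonance, so all fluxes vanish.

**Proposition 1.** *For $n=c/\omega$,*

$$
\frac{\Theta_{A\to B}}{\Theta_{B\to A}}=1,\qquad
\frac{T_{A\to B}}{T_{B\to A}}=\frac{\bar\omega_A}{\bar\omega_B}<1,\qquad
\text{where }\ \bar\omega_A=\frac{\int_A\omega n^2dk}{\int_An^2dk}.
$$

*Proof.* We have $g_+=g_-=1/r-1/s>0$, which gives the first claim. By (6),

$$
D_A=64\pi c^4\sum_\pm\iint_{x<y}[1_A]^2\,\frac{dx\,dy}{x+y}.
$$

Bounded $y$ contributes $O(1)$. For large $y$, the integrand requires $x^2\in A$ on one sheet and $h^2\in A$ on the other, where $dx=(1+O(1/y))\,dh$. The upper limit of $y$ is $\sqrt{k_+}+O(1)$. Hence

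$$
D_A=32\pi c^4\log k_+\int_Ak^{-1/2}dk+O(1).
$$

So $\Gamma_A/\Gamma_B\to\bar\omega_A/\bar\omega_B$, and (7) applies. ∎

Read as a cascade indicator, TE would thus report an inverse cascade in equilibrium. Asymmetric TE under detailed balance is known in other systems [18]. Here it arises entirely from the different decorrelation rates $\Gamma$, which the factor $e^{-2S_B}$ removes. The remaining symmetry $G_{BA}=G_{AB}$ is Onsager reciprocity, and by (3) it holds for every Rayleigh–Jeans spectrum and all weights.

## III. Information Transfer in the Turbulent Cascades

### A. The Direction of Transfer

The kinetic MMT equation has two KZ spectra [9, 10]. The spectrum $|k|^{-1}$, with $\nu=2$, carries energy to high wavenumbers. The spectrum $|k|^{-5/6}$, with $\nu=5/3$, carries particles to low wavenumbers.

**Theorem 2.** *If $3/2\le\nu\le2$, then $g_+(z)>|g_-(z)|$ for all $z>1$. Consequently $\Theta_{B\to A}/\Theta_{A\to B}<1$ for every pair of bands with $A$ below $B$, in both cascades.*

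*Proof.* From (9),

$$
g_+-g_-=E_a-E_b+z^{-\nu}(E_a+E_b),
$$
$$
g_++g_-=2(\alpha-\beta-z^{-\nu}E_b)+(1-z^{-\nu})(E_a-E_b).
$$

It suffices to show that $\alpha>\beta+z^{-\nu}E_b$ and $E_a>E_b>0$.

For the first inequality, note that

$$
\frac sr=\Big(1-\frac4{s^2}\Big)^{-1/2}>1+\frac2{s^2}>1+\frac1{zs}=\frac{w_b}z.
$$

Also $h_b/d>1/z$, because $z^2>sd$. Since $h_b<1$, it follows that

$$
\frac\alpha\beta=\frac sr\Big(\frac{h_bw_b}d\Big)^{\nu-1}>\Big(\frac{w_b}z\Big)^\nu>1+z^{-\nu}e_b.
$$

For the second, write $e$ as a second difference. Using $(1-h)(y-h)=h^2$,

$$
e=\nu(\nu-1)h^2\int_0^1\!\!\int_0^1\big(u+(1-u)h+v(y-h)\big)^{\nu-2}du\,dv>0.
$$

Both $h=y/(1+y)$ and $y-h$ increase with $y$. As $\nu\le2$, the ratio $e/h^2$ is nonincreasing in $y$. Thus $e_a/e_b\ge h_a^2/h_b^2$.

Now $h_a^2=d(s-r)/2=2d/(s+r)>d/s$ and $h_bw_b/d>1$. Since $\nu\ge3/2$,

$$
\frac{E_a}{E_b}>\frac sr\Big(\frac{h_bw_b}d\Big)^{1/2}\frac{d}{s\,h_b^2}
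=\Big(\frac{s^2q}{z^3(z+3)}\Big)^{1/2}>1.
$$

The last step uses $s^2q=z^4+3z^3+4z^2+3z+1$. Integrating in (8) gives $G_{BA}>|G_{AB}|$. ∎

In the inverse cascade, the dominant discounted transfer therefore runs against the particle flux.

### B. The Size of the Forward Bias

**Theorem 3.** *Let $n=c/|k|$. Then*

$$
g_+=\frac{z^2}{dr}-1-\frac{s}{zq}-\frac{2z}{sq},\qquad
g_-=\frac1{z^2}\Big(\frac1{dr}-\frac d{sq}\Big), \tag{10}
$$

*and $g_+>zg_->0$. Moreover:*

1. *For all bands with $A$ below $B$, $\ \Theta_{A\to B}/\Theta_{B\to A}>\inf B/\sup A$.*
2. *If also $B=\ell A$, then $\ T_{A\to B}/T_{B\to A}>\sqrt\ell\,\inf B/\sup A$.*
3. *For $A=[k,k+\Delta]$ and $B=[p,p+\Delta]$ with $k<p$,*

$$
\lim_{\Delta\to0}\frac{T_{A\to B}}{T_{B\to A}}=\Big(\frac{g_+(z)}{g_-(z)}\Big)^2>\frac pk. \tag{11}
$$

*The limit in (11) is asymptotic to $16p/k$ as $p/k\to\infty$.*

*Proof.* For $\nu=2$ we have $e=2h^2$, so

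$$
\alpha=\frac1{dr},\qquad\beta=\frac s{zq},\qquad E_a=\frac sr-1,\qquad E_b=\frac{2z}{sq}.
$$

Substituting in (9), with $z^2=1+sd$ and $q=1+zs$, gives (10). Since $q-d^2=3z$ and $E_a>E_b>0$,

$$
0<d\,z^2g_-=\frac{E_a}s+\frac32E_b<2E_a<z^2(E_a-E_b)+E_a+E_b=z^2(g_+-g_-).
$$

Hence $g_+>(1+d)g_-=zg_->0$. Item 1 follows from (7) and (8).

For the other items, (6) gives

$$
D_A=64\pi c^4\sum_\pm\iint_{x<y}[1_A]^2\,\frac{dx\,dy}{x^2y^2w}.
$$

At large $y$, the variable $x$ stays in a compact subset of $(0,\infty)$ and the integrand is $O(y^{-3})$. At small $x$, it is nonzero only if exactly one of $y^2,w^2$ lies in $A$. These differ by $x^2+h^2=2x^2(1+O(x))$, which cancels the factor $x^{-2}$. So $D_A$ is finite without cutoffs.

Scaling gives $D_{\ell A}=\ell^{-3/2}D_A$ and $V_{\ell A}=\ell^{-1}V_A$. Thus $\Gamma_A/\Gamma_{\ell A}=\sqrt\ell$, which proves item 2.

Now let $A=[k,k+\Delta]$ and fix a small $x_0$. The region $x\ge x_0$ contributes $O(\Delta)$ to $D_A$. The region $x<x_0$ contributes

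$$
64\pi c^4k^{-2}\big(1+O(x_0+\Delta)\big)\int_0^{x_0}\min(2x^2,\Delta)\,\frac{dx}{x^2}.
$$

Letting $\Delta\to0$ and then $x_0\to0$ gives $D_A\sim128\pi c^4k^{-2}\sqrt{2\Delta}$. Since $V_A\sim c^2k^{-2}\Delta$, the leading term of $\Gamma_A$ is independent of $k$. This proves (11).

Finally, as $z\to\infty$, we have $\alpha-\beta\sim4z^{-4}$, $E_a-E_b\sim8z^{-4}$ and $d\,z^2g_-\sim3z^{-2}$. Hence $g_+\sim12z^{-4}$ and $g_-\sim3z^{-5}$. ∎

The ratio (11) has no adjustable parameter. For example, at $p/k=9/4$ it equals $(1791/736)^2\approx5.9$.

### C. Recovering the Fluxes

Although the direction of the bias does not identify the cascade, suitably weighted transfers do. Return to a general spectrum $n$ on $\mathcal K$. Let $1_<$ and $1_>$ be the indicators of $|k|<k_*$ and $|k|\ge k_*$. The kinetic flux across $k_*$ is $\mathcal J=C(\rho1_>)$, with $\rho=1$ for particles and $\rho=\omega$ for energy.

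Consider two pairs of sender $A$ and receiver $B$:

$$
\uparrow:\ \ \varphi_A=1_</n,\ \ \varphi_B=\rho1_>;\qquad\qquad
\downarrow:\ \ \varphi_A=1_>/n,\ \ \varphi_B=\rho1_<.
$$

The two receivers have the same $D_B$. We assume it is positive, since otherwise $\mathcal J=0$. For each pair, define

$$
W=\operatorname{sgn}\operatorname{Cov}\big(F_B(\tau),F_A(0)\big)\,\sqrt{2V_AV_B\,\Theta_{A\to B}}.
$$

**Theorem 4.** *In the limit (2),*

$$
\frac{W_\uparrow-W_\downarrow}{3\lambda^2\tau}\to\mathcal J. \tag{12}
$$

*Proof.* Setting $\varphi'=1/n$ in (3) gives $\{n\varphi'\}=4$, so $G(\varphi,1/n)=3C(\varphi)$. Since $[\rho]=0$ on resonances, $G(\rho,\cdot)=0$. Therefore

$$
3\mathcal J=G(\rho1_>,1_</n)+G(\rho1_>,1_>/n)=G(\rho1_>,1_</n)-G(\rho1_<,1_>/n).
$$

By Theorem 1, $W/(\lambda^2\tau)\to G_{BA}$ for each pair. ∎

The flux per unit physical time is $\lambda^2\mathcal J$, so its estimate $(W_\uparrow-W_\downarrow)/3\tau$ uses only intensity statistics and the dispersion relation. Direct flux measurements [19] need the phases and the interaction coefficient as well. Lagged asymmetries have also been used to detect irreversibility in shell models [20]. Equation (12) determines the flux itself.

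### D. Correlations in the Steady State

Over kinetic times a cascade builds correlations between distant wavenumbers [8], which the Gaussian initial ensemble lacks. We now show that these do not change the transfer rate from a narrow band, once one conditions on the rest of the spectrum. Unlike Theorems 1–4, this is a statement within the Gaussian approximation to the fluctuation theory of [7, 8]. We do not derive that approximation from (1) over kinetic times.

Suppose $n$ is steady, meaning that $C(\varphi)+2\int\gamma n\varphi\,dk=0$ for all $\varphi$. In kinetic time, the relative fluctuation $\zeta$ of the spectrum obeys $d\zeta=\mathsf M\zeta\,dt+d\mathsf W$, with noise covariance $2\mathsf D\,dt$. In the $L^2(\mathcal K)$ inner product, $F_B=(n\varphi_B,\zeta)$ and

$$
(n\varphi,\mathsf Mn\varphi')=G(\varphi,\varphi')+2\!\int\!\gamma n^2\varphi\varphi'dk,\qquad
(n\varphi,\mathsf Dn\varphi')=\int[\varphi][\varphi']\,\Pi\,d\mu.
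$$

**Proposition 2.** *Assume that $e^{t\mathsf M}$ decays exponentially, that the stationary covariance $\Sigma$ is invertible, and that $D_B>0$. Let $\varphi_A=1_A$, with $A$ shrinking to a point outside $\overline B$ at which $n$ and $f=\mathsf M^*n\varphi_B$ are continuous and nonzero. Then, in the stationary process,*

$$
\lim_{t\to0}\frac1t\,I\big(F_B(t);\,1_A\zeta(0)\,\big|\,1_{A^c}\zeta(0)\big)=\frac{G_{BA}^2}{4D_BV_A}\,(1+o(1)).
$$

*Proof.* Terms in which $\varphi$ and $\varphi'$ are evaluated on the same wave of a quartet define multiplication operators. Steadiness makes these cancel in $\mathsf M+\mathsf M^*+2\mathsf D$.

The other terms have kernels bounded by $C/|v-v'|$. By (6), these are bounded on $\mathcal K^2$, except for the pair $(k_3,k_4)$. There $|x-y|=\sqrt{(w+h)(w-3h)}$ produces an inverse square-root singularity. Removing a strip of width $\epsilon$ around it changes the operator by $O(\sqrt\epsilon)$ in norm, by Schur's test, and leaves a Hilbert–Schmidt operator. So $\mathsf M+\mathsf M^*+2\mathsf D$ is compact, and hence so are

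$$
\Sigma-\mathrm{Id}=\int_0^\infty e^{t\mathsf M}(\mathsf M+\mathsf M^*+2\mathsf D)e^{t\mathsf M^*}dt
\quad\text{and}\quad\Sigma^{-1}-\mathrm{Id}.
$$

The conditional covariance $\Sigma_A=(1_A\Sigma^{-1}1_A)^{-1}$ on $L^2(A)$ therefore satisfies $\|\Sigma_A-\mathrm{Id}\|\to0$ as $A$ shrinks. Comparing the two Gaussian prediction variances shows that the rate is $(1_Af,\Sigma_A1_Af)/(4D_B)$. By continuity, $\|1_Af\|^2\sim(\int_Anf)^2/\int_An^2=G_{BA}^2/V_A$. ∎

## IV. Discussion and Future Work

Equation (7) separates the asymmetry of TE into two factors. One compares decorrelation rates and is present even in equilibrium. The other measures broken Onsager reciprocity, and it favors forward transfer in both MMT cascades. Our results thus support the forward bias observed in [13], while showing that the directions of information transfer should not be identified with the two cascades. The cascade is determined by the signed combination (12).

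Three problems remain open. The first is to reach lags comparable to the kinetic time, with windowing and several lags, as in sIDTxl. The second is to derive the steady-state fluctuation equation from (1) and verify the stability assumed in Proposition 2. The third is to find how much data is needed to estimate the small transfers in (12), which would decide its usefulness for experiments that record only intensities.
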